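\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bbC}{\mathbb C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fN}{\mathfrak N}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Kahan discretizations with invariant pencils of quadrics]
{Geometry of the Kahan discretizations \\ with invariant pencils of quadrics \\ in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrera and Suris showed that the pencil of conics through the vertices of a trapezoid is invariant under a Kahan map, and asked for geometric characterizations of Kahan maps in higher dimensions. We give necessary and sufficient conditions in dimension three, with no assumption on the form of the quadratic vector field. A Kahan map of infinite order preserving every quadric of a net with eight distinct base points exists if and only if these points are the vertices of a parallelepiped. It is then the discrete Euler top. For two pencils with irreducible generic members and disjoint base curves, such a map exists if and only if the base curves consist of the diagonals of two pairs of opposite faces of a parallelepiped, one pair being shifted along the common edge direction, or form one explicit degenerate configuration. The map then discretizes a Zhukovski--Volterra gyrostat, resp. a pendulum. In each case it is unique up to inversion. In the plane, we prove that the trapezoid construction gives all Kahan maps of infinite order preserving every conic through four points, except for those of a pair of Riccati equations.
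\end{abstract}

\section{Introduction}

Let $f$ be a vector field on $\bbC^n$ whose components are polynomials of degree at most 2. We use homogeneous coordinates $X=[x_0:x]$ on $\bbC P^n$ and identify affine functions on $\bbC^n$ with linear forms in $X$, the constant 1 corresponding to $x_0$. Let $F(X,\wt X)$ be the symmetric $\bbC^n$-valued bilinear form such that $F(X,X)=f(x)$ for $x_0=1$. The discretization of $\dot x=f(x)$ proposed by Kahan \cite{K} is
\begin{equation}\label{eq: Kahan}
x_0\wt x-\wt x_0x=2F(X,\wt X),
\end{equation}
where the step size has been absorbed into $f$. If neither of the polynomials $\det(I\pm f'(x))$ vanishes identically, then \eqref{eq: Kahan} defines a birational map $\wt X=\Phi_f(X)$ of degree at most $n$, with $\Phi_f^{-1}=\Phi_{-f}$. We call it a {\em Kahan map}. The construction commutes with affine changes of coordinates.

Many integrable systems have integrable Kahan maps \cite{HK,PPS}, and the integrals are often ratios of quadratic polynomials \cite{CMOQ}. We say that a map preserves a pencil or a net of quadrics {\em memberwise} if the ratio of the equations of any two members is an integral. The known Kahan maps with this property factor into involutions of the following kinds.

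\begin{definition} {\bf\cite{KCMMOQ,ASW}}
Let $\fE$ be a pencil of quadrics. For a generic point $X$, let $Q_X$ be its member through $X$.

{\em 1)} For a point $B$, the switch $I_{\fE,B}$ sends $X$ to the other intersection point of $Q_X$ with the line $(BX)$.

{\em 2)} For two skew lines $L_1,L_2\subset\bbC P^3$, the switch $I_{\fE,L_1,L_2}$ sends $X$ to the other intersection point of $Q_X$ with the line through $X$ that meets $L_1$ and $L_2$.
\end{definition}

Reversing a result of van der Kamp et al. \cite{KCMMOQ}, Petrera and Suris obtained the following construction.

\begin{theorem}\label{Th PS} {\bf\cite{PS}}
Take distinct points $B_1,B_2$ and $B_3,B_4$ on two parallel lines in $\bbC^2$, with $B_1+B_3\neq B_2+B_4$. Denote by $\fE$ the pencil of conics through them, by $B_\infty$ the common point of the two lines, and by $B_0$ the midpoint of $B_2B_4$. Then $I_{\fE,B_\infty}\circ I_{\fE,B_0}$ is the Kahan map of a vector field $\ell\cdot(H_y,-H_x)$ with $\ell$ affine and $H$ quadratic.
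\end{theorem}

(The inequality is implicit in the formulas of \cite{PS}.) For pencils of elliptic plane curves, see \cite{PSS,PSWZ}. Theorem \ref{Th PS} leaves two questions open: whether the trapezoid is necessary, and what replaces it for $n>2$. The second one was raised in \cite{PS}. Our first result answers the first one.

\begin{theorem}\label{Th plane}
Let a Kahan map $\Phi_f$ of infinite order preserve memberwise a pencil of conics with four distinct base points in $\bbC P^2$. Then one of the following holds.
\begin{itemize}
\item[(a)] The base points are finite and lie in pairs on two parallel lines, and $\Phi_f$ is one of the maps of Theorem \ref{Th PS}.
\item[(b)] Two base points are at infinity, and $f=k\,(1-x^2,\,1-y^2)$ in suitable affine coordinates, with a constant $k$.
\end{itemize}
\end{theorem}

In dimension three, the relevant examples are the systems
\begin{align}
\dot x&=yz, & \dot y&=zx, & \dot z&=y(x-s), \label{eq: ZV}\\
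\dot x&=yz, & \dot y&=zx, & \dot z&=y. \label{eq: pend}
\end{align}
System \eqref{eq: ZV} is the Zhukovski--Volterra gyrostat with one nonzero component of the gyrostatic momentum. For $s=0$ it is the Euler top. System \eqref{eq: pend} is a complex form of the pendulum. Let $\fE_1$ and $\fE_2$ be the pencils of level sets of
\begin{equation}\label{eq: integrals}
J_1=\frac{x^2-y^2}{1-z^2},\qquad
J_2=\begin{cases}\dfrac{(x-s)^2-z^2}{1-y^2} & \text{for \eqref{eq: ZV}},\\[3mm]
z^2-y^2-2x & \text{for \eqref{eq: pend}}.\end{cases}
\end{equation}

For \eqref{eq: ZV}, the base curves are described by the parallelepiped with the vertices $(\pm1,\pm1,\pm1)$. The base curve of $\fE_1$ consists of the four diagonals of the faces $z=\pm1$. The base curve of $\fE_2$ consists of the four diagonals of the faces $y=\pm1$, shifted by $s$ along the edge direction common to all four faces. We call any affine image of this pair of curves a {\em parallelepiped configuration}. The two curves are disjoint if and only if $s\neq0,\pm2$. For $s=0$, the two pencils span the net of quadrics through the eight vertices. For \eqref{eq: pend}, the base curve of $\fE_2$ is a pair of double lines at infinity, disjoint from the base curve of $\fE_1$.

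\begin{proposition}\label{Prop models}
The Kahan map $\Phi$ of \eqref{eq: ZV} or of \eqref{eq: pend} has infinite order and preserves $\fE_1$, $\fE_2$ memberwise. Moreover,
$$
\Phi=I_{\fE_2,B_\infty}\circ I_{\fE_2,L_1,L_2},
$$
where $B_\infty$ is the point at infinity of the $z$-axis, and $L_1=\{x+y=0,\,z=1\}$, $L_2=\{x-y=0,\,z=-1\}$ are skew diagonals of two opposite faces.
\end{proposition}

This proposition is essentially known, and we prove it only for completeness. The integrals go back to \cite{HK,PPS,CMOQ}. The factorization for \eqref{eq: ZV} is due to Alonso, Suris and Wei \cite{ASW}, whose paper is the closest predecessor of the present one. They give conditions on two pencils under which such switches have degree 3, and obtain known Kahan maps as well as new maps of a modified Kahan type. For the Euler top, a factorization into involutions is also studied in \cite{Sm}, and the relation to the standard cubic Cremona transformation in \cite{ASW2,GG}. General birational maps attached to the base points of a net of quadrics are studied in \cite{AS}.

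These works construct maps or analyze given ones. Our main results determine {\em all} Kahan maps that preserve a given pair of pencils or a given net.

\begin{theorem}\label{Th pencils}
Consider two pencils of quadrics in $\bbC P^3$ with irreducible generic members and with disjoint base sets. A Kahan map of infinite order preserving both of them memberwise exists if and only if, up to their order and in suitable affine coordinates, they are the pencils \eqref{eq: integrals} of system \eqref{eq: ZV} with $s\neq0,\pm2$, or of system \eqref{eq: pend}. In particular, for reduced base curves it exists if and only if they form a parallelepiped configuration. The only such maps are the one of Proposition \ref{Prop models} and its inverse.
\end{theorem}

\begin{theorem}\label{Th net}
Consider a net of quadrics in $\bbC P^3$ whose base set consists of eight distinct points. A Kahan map of infinite order preserving it memberwise exists if and only if these points are the vertices of a parallelepiped in $\bbC^3$. In coordinates in which the vertices are $(\pm1,\pm1,\pm1)$, the only such maps are the Kahan map of the Euler top $f=(yz,zx,xy)$ and its inverse.
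\end{theorem}

We remark that for $n\ge4$ there are no maps of this kind. Suppose that a birational map of $\bbC P^n$ has $n-1$ independent integrals of degree 2, and that generic members of the corresponding pencils intersect in a smooth curve. This curve has genus $1+2^{n-2}(n-3)\geq5$, so by Hurwitz's bound on the number of its automorphisms the map has finite order.

\section{Proof of Theorem \ref{Th plane}}\label{sect: plane}

We begin with two lemmas which hold in any dimension and will be used in all three proofs. For linear forms $g,h$, write $g\otimes h$ for the bilinear form $g(X)h(\wt X)$, and set $g\wedge h=g\otimes h-h\otimes g$. The {\em skew part} of a bilinear form $R$ is $R(X,\wt X)-R(\wt X,X)$. A {\em relation} of $\Phi$ is a bilinear form vanishing at all pairs $(X,\Phi(X))$. For a function $w$ we write $\wt w=w\circ\Phi$, and $\dot w$ is its derivative along $f$.

\begin{lemma}\label{lemma skew}
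Let $\Phi_f$ have degree exactly $n$. Then the skew part of every nonzero relation is a nonzero form $x_0\wedge w$. If a relation reads $\wt w-w=2G(X,\wt X)$ in the affine chart, with $w$ affine and $G$ symmetric, then $\dot w=G(X,X)$.
\end{lemma}

\begin{proof}
Both statements are clear for linear combinations of the $n$ equations \eqref{eq: Kahan}. That there are no other relations is a simple case of the Hilbert--Burch theorem, which we check directly.

Write \eqref{eq: Kahan} as $M(X)\wt X=0$, where $M$ is an $n\times(n+1)$ matrix of linear forms with the rows $M_i$. The components of $\Phi_f$ are the signed maximal minors $\Delta_j$ of $M$, and they are coprime by assumption. A relation is a row of linear forms annihilating the vector $(\Delta_j)$. It therefore equals $\sum r_iM_i$, with $r_i$ rational and homogeneous of degree 0. Replacing $M_i$ by this row, we see that all $r_i\Delta_j$ are polynomials. Hence $r_i$ is a polynomial, that is, a constant.
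\end{proof}

\begin{lemma}\label{lemma four forms}
Let $\Phi=\Phi_f$ have degree $n$, and let $a,b,c,d$ be linear forms, any three of them independent. Suppose that $ab/(cd)$ is an integral, and that $(a/c)\circ\Phi^{-1}$ and $(b/d)\circ\Phi^{-1}$ are ratios of linear forms. Then one of the following holds.
\begin{itemize}
\item[(i)] After a rescaling of the forms and possibly the exchange $(a,b)\leftrightarrow(c,d)$, we have $c=1-q$, $d=1+q$ for an affine function $q$. The functions $1,a,b$ are linearly independent, and
\begin{equation}\label{eq: mult}
\wt a\,(1-q)=a\,(1+\wt q),\qquad \wt b\,(1+q)=b\,(1-\wt q).
\end{equation}
In particular, $\dot a=qa$ and $\dot b=-qb$.
\item[(ii)] We have $x_0\in\langle a,c\rangle\cap\langle b,d\rangle$, and $a/c=\kappa\,\wt a/\wt c$, $\;d/b=\kappa\,\wt d/\wt b$ with a constant $\kappa\neq-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a/c=\wt\ell_1/\wt\ell_2$ and $b/d=\wt\ell_3/\wt\ell_4$. Then $\ell_1\ell_3/(\ell_2\ell_4)=ab/(cd)$. By unique factorization, $\{\ell_1,\ell_3\}=\{a,b\}$ and $\{\ell_2,\ell_4\}=\{c,d\}$ up to scalars. This leaves four cases, each with a constant $\kappa\neq0$. We apply Lemma \ref{lemma skew} to each of them.

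1) $a/c=\kappa\wt a/\wt c$ and $b/d=\kappa^{-1}\wt b/\wt d$. The two relations have the skew parts $(1+\kappa)\,a\wedge c$ and $(1+\kappa)\,b\wedge d$. This gives (ii).

2) $a/c=\kappa\wt b/\wt d$ and $b/d=\kappa^{-1}\wt a/\wt c$. The relations are $a\otimes d-\kappa\, c\otimes b$ and $\kappa\, b\otimes c-d\otimes a$. Their difference is symmetric and nonzero, which is impossible.

3) $a/c=\kappa\wt a/\wt d$ and $b/d=\kappa^{-1}\wt b/\wt c$. Rescaling $c$, we make $\kappa=1$. The relations $a\otimes d-c\otimes a$ and $b\otimes c-d\otimes b$ are linearly independent. Hence so are their skew parts $a\wedge(c+d)$ and $b\wedge(c+d)$, and therefore so are the forms $a$, $b$, $c+d$. Now $x_0$ lies in $\langle a,c+d\rangle\cap\langle b,c+d\rangle=\langle c+d\rangle$. Normalizing $c+d=2x_0$, we get \eqref{eq: mult}. These equations read $\wt a-a=q\wt a+\wt qa$ and $\wt b-b=-q\wt b-\wt qb$, which gives (i).

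4) $a/c=\kappa\wt b/\wt c$ and $b/d=\kappa^{-1}\wt a/\wt d$. The exchange $(a,b)\leftrightarrow(c,d)$ turns this into case 3).
\end{proof}

To verify the hypothesis of Lemma \ref{lemma four forms}, we will use the fact that a rational function whose generic level set is a hypersurface of degree $k$ is a ratio of two forms of degree $k$.

\medskip

{\em Proof of Theorem \ref{Th plane}.} A projective map permuting the four base points has finite order, so $\Phi=\Phi_f$ has degree 2. It restricts to an automorphism of a generic conic $E$ of the pencil. Therefore its three components have $4-2=2$ common zeros on $E$, counted with multiplicity. As $E$ is generic, these zeros are base points of the pencil. They are distinct. Indeed, the tangent to $E$ at a base point varies with $E$, so a double zero would be a singular point of all three components, and $\Phi$ would contract all lines through it.

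Choose linear forms so that these two base points are $\{a=c=0\}$ and $\{b=d=0\}$, while the other two are $\{a=d=0\}$ and $\{b=c=0\}$. Then $ab/(cd)$ is an integral. A generic line through an indeterminacy point of a quadratic map is sent to a line. Thus Lemma \ref{lemma four forms} applies.

In case (ii), the points $\{a=c=0\}$ and $\{b=d=0\}$ are at infinity. Choose affine coordinates such that $a/c$ and $d/b$ are proportional to $(1+x)/(1-x)$ and $(1+y)/(1-y)$. The relations become
$$
\wt x-x=2k(1-x\wt x),\qquad \wt y-y=2k(1-y\wt y),\qquad 2k=\frac{1-\kappa}{1+\kappa}.
$$
This is (b).

In case (i), $a,b$ are affine coordinates, and the base points lie on the lines $q=\pm1$. Since any three of our forms are independent, we can rescale $a,b$ so that $q=a+b+k$ with a constant $k$. The reflection $\tau:(a,b)\mapsto(b,a)$ preserves $q$ and $ab$, so $\tau=I_{\fE,B_\infty}$. Mark the values of functions at $\tau\Phi(X)$ by an asterisk. Adding the two equations \eqref{eq: mult}, we find
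$$
q^*(1-a+b)=q\,(1-a^*+b^*).
$$
Hence $X$ and $\tau\Phi(X)$ lie on one line through $B_0=\{q=0,\ a-b=1\}$. They also lie on one conic of the pencil, and $\Phi\neq\tau$. Therefore $\tau\Phi=I_{\fE,B_0}$.

Finally, $B_0$ is the midpoint of the base points $B_2=\{a=0,\,q=-1\}$ and $B_4=\{b=0,\,q=1\}$. The midpoint of the other two base points is $\tau(B_0)\neq B_0$. This is (a). \hfill$\square$

\section{Proof of Theorem \ref{Th pencils}}\label{sect: pencils}

We first dispose of the examples.

\medskip

{\em Proof of Proposition \ref{Prop models}.} The points $(x,0,0)$ are fixed. At such a point, $f'$ has an eigenvalue $\nu$ with $\nu^2=x(x-s)$, resp. $\nu^2=x$. So $\Phi'$ has the eigenvalue $(1+\nu)/(1-\nu)$, which varies with $x$. Hence $\Phi$ has infinite order.

The first two Kahan equations are equivalent to \eqref{eq: mult} with $a=x+y$, $b=x-y$, $q=z$. Their product gives $\wt J_1=J_1$. For \eqref{eq: ZV}, the same argument with $x-s\pm z$ and $q=y$ gives $\wt J_2=J_2$. For \eqref{eq: pend}, we have $\wt z-z=y+\wt y$, so that
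$$
\wt z^2-z^2-2(\wt x-x)=(\wt z-z)(\wt y-y)=\wt y^2-y^2.
$$

The reflection $\sigma:z\mapsto-z$ preserves $J_2$, so $\sigma=I_{\fE_2,B_\infty}$. By \eqref{eq: mult}, the functions $a/(1-z)$ and $b/(1+z)$ take the same values at $X$ and at $\sigma\Phi(X)$. Thus both points lie on one transversal of $L_1,L_2$, and on one quadric of $\fE_2$. A generic transversal misses the base curve of $\fE_2$, so it is not contained in this quadric. Since $\Phi\neq\sigma$, we conclude that $\sigma\Phi=I_{\fE_2,L_1,L_2}$. \hfill$\square$

\medskip

The next two lemmas collect standard facts about elliptic curves and elliptic surfaces.

\begin{lemma}\label{lemma finite}
Suppose that a Zariski dense subset of $\bbC P^3$ is covered by elliptic curves on each of which $\Phi$ acts as an automorphism preserving a divisor class of degree 2 or 4. Then $\Phi$ has finite order.
\end{lemma}

\begin{proof}
On each curve, $\Phi^{12}$ is a shift by some $\delta$. A shift preserving a class of degree $k$ satisfies $k\delta=0$. Hence $\Phi^{48}=\mathrm{id}$.
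\end{proof}

Let $Q$ be an irreducible quadric, and let a pencil of quadrics cut out on $Q$ a pencil of curves whose generic member $E$ is smooth. Let $S$ be obtained from the minimal resolution of $Q$ by blowing up the eight base points of this pencil, some of which may be infinitely near. Denote the total exceptional classes by $e_1,\ldots,e_8$, and the class of a plane section by $H=h_1+h_2$, where $h_1^2=h_2^2=0$ and $h_1\cdot h_2=1$. If $Q$ is smooth, then $h_1,h_2$ are the classes of its two rulings. If $Q$ is a cone, then $h_1$ is the class of a generator, and $h_2-h_1$ is the class of the curve over the vertex.

\begin{lemma}\label{lemma surface}
A birational self-map $\Phi$ of $Q$ preserving the generic curves $E$ lifts to an automorphism of $S$. If $\Phi^*H=d_1h_1+d_2h_2-\sum n_ie_i$, then
\begin{equation}\label{eq: Noether}
2(d_1+d_2)-\sum n_i=4,\qquad 2d_1d_2-\sum n_i^2=2.
\end{equation}
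\end{lemma}

\begin{proof}
The curves $E$ are the fibers of an elliptic fibration on $S$, of the class $2H-\sum e_i=-K_S$. So no fiber contains a $(-1)$-curve. A fibration with fibers of positive genus has a unique relatively minimal model \cite[Sect. III.8]{BHPV}, and therefore $\Phi$ is an automorphism of $S$. Equations \eqref{eq: Noether} state that $\Phi^*H\cdot E=4$ and $(\Phi^*H)^2=2$.
\end{proof}

{\em Proof of Theorem \ref{Th pencils}.} Sufficiency follows from Proposition \ref{Prop models}. For necessity, let $\Phi=\Phi_f$ have infinite order and degree $m\leq3$. Denote by $\mathcal H$ the linear system spanned by its components, and by $\Gamma_1,\Gamma_2$ the two base curves. Let $Q\supset\Gamma_1$ and $P\supset\Gamma_2$ be generic members of the two pencils.

The quadric $Q$ meets the support of $\Gamma_2$ transversally, at generic points of its components. The quadric $P$ is smooth at these points, because an irreducible quadric is not singular along a curve. So $P$ is transversal to $Q$ there. If $Q$ is a cone, its vertex lies on $\Gamma_1$ and is avoided by $P$. By Bertini's theorem, $E=Q\cap P$ is smooth. Thus Lemma \ref{lemma surface} applies to both $Q$ and $P$.

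\medskip

{\em Step 1: the fixed curves.} Let $M_1$ and $M_2$ be the fixed parts of $\mathcal H$ on $Q$ and on $P$, and let $k_1,k_2$ be their degrees. The divisor $M_j$ is supported on $\Gamma_j$. By Lemma \ref{lemma surface}, the moving part of $\mathcal H$ on $Q$ has no base points on $E$ outside $\Gamma_2$, and similarly for $P$. Hence the fixed divisor of $\mathcal H$ on $E$ is $M_1\cdot E+M_2\cdot E$, of degree $2k_1+2k_2$. Since $\Phi$ is an automorphism of $E$, this degree equals $4m-4$. So on $Q$ we have
\begin{equation}\label{eq: degrees}
k_1+k_2=2m-2,\qquad d_1+d_2=2m-k_1=k_2+2.
\end{equation}
If $k_2=0$, then \eqref{eq: Noether} and \eqref{eq: degrees} give $d_1=d_2=1$ and $n_i=0$. Then $\Phi^*H=H$, contrary to Lemma \ref{lemma finite}. Thus $k_2>0$, and likewise $k_1>0$.

Take any components $C_1\subset\Gamma_1$ and $C_2\subset\Gamma_2$, and let $\mu_1,\mu_2$ be the multiplicities of $\mathcal H$ along them. Through a generic point there passes a line meeting both $C_1$ and $C_2$, because their projections from this point intersect. It meets them at distinct points and is not contracted by $\Phi$. Therefore
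$$
\mu_1+\mu_2\leq m-1.
$$
Each $\Gamma_j$ has a component of positive multiplicity. It follows that $m=3$ and that all these multiplicities are at most 1.

By transversality, a generic curve of $\mathcal H$ on $Q$ is then smooth at those points of $Q\cap\Gamma_2$ through which it passes. So all $n_i\in\{0,1\}$, and \eqref{eq: Noether} yields
$$
(d_1-1)(d_2-1)=0,\qquad d_1,d_2\geq1.
$$

Suppose that $Q$ is a cone. Then $d_1-d_2=\Phi^*H\cdot(h_2-h_1)\geq0$, so $\Phi^*H\cdot h_1=d_2=1$. Thus $\Phi$ sends generators to lines, that is, to generators. It preserves the class $h_1|_E$ of degree 2, contrary to Lemma \ref{lemma finite}. Hence $Q$ is smooth, and so is $P$.

Now $d_1h_1+d_2h_2=3H-M_1$ gives $d_1,d_2\leq3$, so $k_2\leq2$ by \eqref{eq: degrees}. Likewise $k_1\leq2$, and therefore $k_1=k_2=2$. We number the rulings so that $(d_1,d_2)=(3,1)$. Then
$$
M_1=L_1+L_2,
$$
where $L_1,L_2$ are lines of the class $h_2$, possibly equal. If they are equal, a generic surface of $\mathcal H$ is tangent along $L_1$ to every generic $Q$, and so these quadrics are tangent to each other along $L_1$. In either case, as a divisor on $Q$,
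$$
\Gamma_1=L_1+L_2+L_3+L_4,
$$
where $L_3,L_4$ are lines of the class $h_1$, possibly equal. The same description holds for $M_2$ and $\Gamma_2$.

\medskip

{\em Step 2: planes go to planes.} Let $\xi$ be the ratio of two independent linear forms vanishing on $L_1$. We claim that $\xi\circ\Phi^{-1}$ is a ratio of linear forms vanishing on $L_3$ or on $L_4$.

A generic plane $\Pi\supset L_1$ cuts $Q$ in $L_1$ and a line $\ell$ of the class $h_1$. The cubics of $\mathcal H$ cut $\Pi$ in $L_1$ and in residual conics. On $\ell$, the cubics vanish on the divisor $\ell\cap L_1+\ell\cap L_2$, so the conics pass through the point $\ell\cap L_2$. They also contain the scheme $\Pi\cap M_2$ of length 2, which is disjoint from $\Gamma_1$. These are three independent conditions on conics. Hence the four components of $\Phi$ are linearly dependent on $\Pi$, and $\Phi(\Pi)$ is a plane. So $\eta=\xi\circ\Phi^{-1}$ is a ratio of linear forms.

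Since $\Phi^*H\cdot h_1=1$, the curves $\Phi(\ell)$ are lines, and they form a ruling of $Q$. The function $\eta$ is constant on each of them. Its axis therefore meets all of them, so it lies on $Q$ in the opposite ruling. This holds for every generic $Q$, so the axis is one of $L_1,\ldots,L_4$. If it were $L_1$ or $L_2$, then $\Phi$ would preserve $h_1$, contrary to Lemma \ref{lemma finite}. This proves the claim, which holds for $L_2$ as well.

We have also shown that $\Phi$ maps the ruling $h_1$ to the ruling $h_2$. Applying Step 1 to $\Phi^{-1}=\Phi_{-f}$, we see that its fixed part on $Q$ is $L_3+L_4$. If $L_1\neq L_2$, the corresponding two functions $\xi$ are functionally independent. So their images under $\Phi$ have different axes, and $L_3\neq L_4$. The converse follows by considering $\Phi^{-1}$.

\medskip

{\em Step 3: the two types of pencils.}

{\em Type I: $L_1\neq L_2$ and $L_3\neq L_4$.} Then $\Gamma_1$ is a skew quadrilateral. The pencil is $\langle ab,cd\rangle$ with independent forms $a,b,c,d$, where $L_1=\{a=c=0\}$ and $L_2=\{b=d=0\}$. By Step 2, Lemma \ref{lemma four forms} applies, and its case (ii) is excluded by independence. Hence there are affine coordinates $a,b,q$ such that
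\begin{equation}\label{eq: type I}
\dot a=qa,\qquad \dot b=-qb,\qquad \text{the pencil is }\ \frac{ab}{1-q^2}=\mathrm{const}.
\end{equation}

{\em Type II: $L_1=L_2$ and $L_3=L_4$.} Then the pencil contains the doubled plane through $L_1$ and $L_3$. It has the form $\langle ab-tc,\,t^2\rangle$ with independent forms $a,b,c,t$, where $L_1=\{t=a=0\}$ and $L_3=\{t=b=0\}$. Put $\alpha=a/t$, $\beta=b/t$, $\gamma=c/t$. The function $\lambda=\alpha\beta-\gamma$ is an integral. By Step 2, $\alpha=\phi(\wt\beta)$ for a M\"obius transformation $\phi$.

We show that $\phi$ is affine. For generic $\mu$, a generic level set $Q'$ of $\lambda-\mu\alpha^2$ is a smooth quadric containing the scheme $M_1$ as the divisor $2L_1$. The system $\mathcal H$ cuts out on $Q'$, besides $2L_1$, curves of bidegree $(3,1)$. They have no common component, since this is so for $\mu=0$. They all contain the scheme $Q'\cap M_2$ of length 4. Hence $\Phi(Q')$ has degree at most $6-4=2$. So the function
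$$
(\lambda-\mu\alpha^2)\circ\Phi^{-1}=\lambda-\mu\,\phi(\beta)^2
$$
is a ratio of forms of degree at most 2. If $\phi$ were not affine, this function would have double poles along two distinct planes, which is impossible.

Thus $\wt\beta=\kappa\alpha+k$. Replacing $a,c$ by $\kappa a+kt$, $\kappa c+kb$, we achieve $\wt\beta=\alpha$. The invariance of $\lambda$ then gives
$$
\wt\gamma-\gamma=\wt\alpha\wt\beta-\alpha\beta=\alpha\wt\alpha-\beta\wt\beta.
$$
The last two equations are relations of $\Phi$, with the skew parts $t\wedge(a+b)$ and $2\,t\wedge c$. By Lemma \ref{lemma skew}, $t$ is proportional to $x_0$. In the affine coordinates $p=\alpha+\beta$, $r=\alpha-\beta$, $u=2\gamma$, the relations read $\wt p-p=r+\wt r$ and $\wt u-u=p\wt r+\wt pr$. Therefore
\begin{equation}\label{eq: type II}
\dot p=r,\qquad \dot u=rp,\qquad \text{the pencil is }\ p^2-r^2-2u=\mathrm{const}.
\end{equation}

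\medskip

{\em Step 4: combining the two pencils.} The base curve of a pencil of type II lies in the plane at infinity. Since $\Gamma_1\cap\Gamma_2=\emptyset$, at most one pencil is of type II. Let the first one be given by \eqref{eq: type I}, and put $z=q$, $W_1=\langle1,a,b\rangle$.

If the second pencil is of type I, write its data as $\dot a'=ra'$, $\dot b'=-rb'$, and put $W_2=\langle1,a',b'\rangle$. If it is given by \eqref{eq: type II}, put $W_2=\langle1,p,u\rangle$. In both cases $z\notin W_1$ and $r\notin W_2$, the derivation $f/z$ preserves $W_1$, and the derivation $f/r$ preserves $W_2$.

The functions $r$ and $z$ are not proportional. Indeed, suppose that $r=\tau z$. Then $f/z$ acts on $W_1+W_2$, a space of dimension at most 4, and has the eigenvalues $0,\pm1$ on $W_1$. For type II it is nilpotent on $W_2$, which would force $\dim(W_1+W_2)\geq5$. For type I it has the eigenvalues $0,\pm\tau$ on $W_2$, so $\tau=\pm1$. Then the plane $z=1$ contains lines of both base curves, and these lines intersect, a contradiction.

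For dimension reasons, $W_1\cap W_2$ contains a nonconstant function. We may take it in the form $w=c_1a+c_2b$. We have
$$
\dot w=z\,(c_1a-c_2b)=r\,g,\qquad g\in W_2.
$$
Hence $c_1a-c_2b$ is a nonzero multiple of $r$, and $g$ is a nonzero multiple of $z$. Since $w\in W_2$ and $r\notin W_2$, we get $c_1c_2\neq0$. Thus, for any nonzero multiple $y$ of $r$, we can rescale $a,b$ so that $a=x+y$, $b=x-y$, where $x$ is a multiple of $w$. Then $x,y,z$ are affine coordinates,
$$
\dot x=yz,\qquad\dot y=zx,
$$
and the first pencil is that of $J_1$.

If the second pencil is of type I, take $y=r$. The same argument with the pencils exchanged gives $a'=x'+z$, $b'=x'-z$, where $x'$ is an affine function of $w$ with $\dot x'=yz$. So $x'=x-s$ for a constant $s$, and $\dot z=y(x-s)$. This is \eqref{eq: ZV} with the pencils \eqref{eq: integrals}. Disjointness means that $s\neq0,\pm2$.

If the second pencil is of type II, then $g\in\langle1,p\rangle$ by \eqref{eq: type II}, so $z=\tau(p+k)$ with $\tau\neq0$. Take $y=\tau r$. Then $\dot z=y$, which is \eqref{eq: pend}. The function $x-\tau^2(u+kp)\in W_2$ has zero derivative and is therefore constant. Hence
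$$
z^2-y^2-2x=\tau^2(p^2-r^2-2u)+\mathrm{const},
$$
and the second pencil is that of $J_2$.

\medskip

{\em Step 5: uniqueness.} Let $\Psi$ be any Kahan map of infinite order preserving the pencils \eqref{eq: integrals} memberwise. By Step 3, it satisfies \eqref{eq: mult} for $\fE_1$. This pencil contains just two pairs of planes, and only the planes $z=\pm1$ are parallel. So $q=\pm z$, and $a,b$ are proportional to $x\pm y$ in some order. Hence $\Psi$ or $\Psi^{-1}$ satisfies \eqref{eq: mult} with $a=x+y$, $b=x-y$, $q=z$. The last paragraph of the proof of Proposition \ref{Prop models} shows that this map is $I_{\fE_2,B_\infty}\circ I_{\fE_2,L_1,L_2}$. \hfill$\square$

\section{Proof of Theorem \ref{Th net}}\label{sect: net}

The net through the points $(\pm1,\pm1,\pm1)$ is $\langle1-x^2,1-y^2,1-z^2\rangle$. For $s=0$, the ratios of these three quadrics are rational functions of $J_1,J_2$. So sufficiency follows from Proposition \ref{Prop models}.

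Conversely, let $\Phi=\Phi_f$ have infinite order and degree $m\leq3$, and let it preserve the net $\fN$ memberwise. By B\'ezout's theorem, three quadrics spanning $\fN$ meet transversally at the base points. Thus a generic quadric $Q\in\fN$ and a generic intersection curve $E$ of two members are smooth. At each base point, the tangent plane of $Q$ and the tangent line of $E$ are generic. No three base points are collinear, since otherwise the base set would contain a line.

\medskip

{\em Step 1: $\Phi$ is a standard Cremona transformation.} The system $\mathcal H$ has no fixed curve on $Q$. So in Lemma \ref{lemma surface} we have $d_1=d_2=m$, and the $n_i$ are the multiplicities of $\mathcal H$ at the eight base points. We have $n_i\leq m-1$, because a generic line through a base point is not contracted. Equations \eqref{eq: Noether} give $\sum n_i=4(m-1)$ and
$$
0\leq\sum n_i(m-1-n_i)=2(m-1)(m-3).
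$$
The case $m=1$ is excluded by Lemma \ref{lemma finite}. Hence $m=3$, four of the $n_i$ equal 2, and the others vanish.

Denote the four double points by $P_0,\ldots,P_3$. Every cubic of $\mathcal H$ contains the six lines joining them. So the points are not coplanar, as their plane would be a fixed component. Let $u_i=0$ be the face of this tetrahedron opposite to $P_i$. The cubics singular at all $P_i$ are spanned by the four forms $U/u_i$, where $U=u_0u_1u_2u_3$. Therefore there is a basis of linear forms $v_0,\ldots,v_3$ such that $\Phi$ is given by
\begin{equation}\label{eq: Cremona}
u_0(X)v_0(\wt X)=u_1(X)v_1(\wt X)=u_2(X)v_2(\wt X)=u_3(X)v_3(\wt X).
\end{equation}
Let $P_i'$ be the vertex opposite to the face $v_i=0$ in the second tetrahedron. The same argument for $\Phi^{-1}$ shows that the $P_i'$ are base points of $\fN$.

We claim that
\begin{equation}\label{eq: no common vertex}
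P_i\neq P_i',\qquad i=0,\ldots,3.
\end{equation}
Indeed, the plane $u_0=0$ is contracted to $P_0'$. The curve $E$ meets it at $P_1,P_2,P_3$ and at a fourth point, which lies on no edge because $E$ has no trisecants. So, for divisor classes on $E$,
$$
\Phi^*P_0'=H-P_1-P_2-P_3,\qquad \Phi^*H=3H-2(P_0+P_1+P_2+P_3).
$$
Hence $\Phi^*(H-2P_0')=H-2P_0$. By Lemma \ref{lemma finite}, $P_0\neq P_0'$, and the same holds for the other indices.

\medskip

{\em Step 2: invariance of the net.} From now on $\{i,j,k,l\}=\{0,1,2,3\}$, and sums run over the six unordered pairs $\{i,j\}$. Every $Q\in\fN$ can be written as $Q=\sum c_{ij}u_iu_j=\sum c'_{kl}v_kv_l$. Substituting $\wt v_k=U/u_k$, we get $Q\circ\Phi=U\widehat Q$, where $\widehat Q=\sum c'_{kl}u_iu_j$.

Memberwise invariance means that $\widehat Q/Q$ does not depend on $Q$. As $\fN$ has no fixed component, this ratio is a constant. Multiplying all $v_i$ by a common factor, we make it equal to 1. Thus
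\begin{equation}\label{eq: net identity}
\sum c_{ij}u_iu_j=\sum c_{ij}v_kv_l\qquad\text{for every quadric of }\fN.
\end{equation}
No coefficient $c_{ij}$ vanishes on the whole net, for otherwise the line $(P_iP_j)$ would belong to the base set.

\medskip

{\em Step 3: the two tetrahedra have parallel faces.} Let a bar denote the restriction to $x_0=0$. By Lemma \ref{lemma skew} and \eqref{eq: Cremona}, the form $\bar u_i\wedge\bar v_i$ does not depend on $i$. If it were nonzero, all $\bar u_i$ would lie in one two-dimensional space, whereas they span a space of dimension 3. Hence
$$
\bar u_i\wedge\bar v_i=0,\qquad i=0,\ldots,3.
$$

No face is at infinity. Indeed, suppose that $\bar u_0=0$. Then $\bar u_1,\bar u_2,\bar u_3$ are independent, $\bar v_i=\kappa_i\bar u_i$ for $i=1,2,3$, and $\bar v_0=g_1\bar u_1+g_2\bar u_2+g_3\bar u_3$. Some $\kappa_i$ is nonzero, say $\kappa_1$. Comparing the coefficients of $\bar u_1^2$ in \eqref{eq: net identity}, we get $c_{23}\kappa_1g_1=0$, so $g_1=0$. Then $v_0,v_2,v_3$ vanish at $P_1$, contrary to \eqref{eq: no common vertex}. By symmetry, no $\bar v_i$ vanishes either. Therefore
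$$
v_i=\kappa_i(u_i-t_ix_0),\qquad\kappa_i\neq0.
$$
If some $P_i$ were at infinity, it would coincide with $P_i'$. So all $P_i$ are finite, and we can take for $u_i$ the barycentric coordinates, with $\sum u_i=1$. We rescale the $v_i$ so that \eqref{eq: Cremona} and \eqref{eq: net identity} remain valid.

\medskip

{\em Step 4: the parallelepiped.} The six products $\bar u_i\bar u_j$ are linearly independent. Indeed, a relation between them would give $\sum c_{ij}u_iu_j=x_0\ell$, with a linear form $\ell$ vanishing at all four $P_i$. So the restriction of \eqref{eq: net identity} to infinity gives
$$
c_{ij}=\kappa_i\kappa_jc_{kl}
$$
for all pairs $\{i,j\}$. These equations have a three-dimensional space of solutions only if $\kappa_0\kappa_1\kappa_2\kappa_3=1$. The net then consists of all solutions, and contains all quadrics $\kappa_i\kappa_ju_iu_j+u_ku_l$. For such a quadric, \eqref{eq: net identity} reduces to
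$$
\kappa_i\kappa_j(t_ju_i+t_iu_j)+t_lu_k+t_ku_l=\kappa_i\kappa_jt_it_j+t_kt_l.
$$
Evaluating at the four vertices, we obtain
$$
\kappa_i\kappa_jt_j=\kappa_i\kappa_jt_i=t_l=t_k=\kappa_i\kappa_jt_it_j+t_kt_l.
$$
Hence all $t_i$ have the same value $t$, which is nonzero by \eqref{eq: no common vertex}. It follows that all $\kappa_i\kappa_j=1$, so that all $\kappa_i$ are equal, and that $t=1/2$.

Choose affine coordinates such that $4u_i=1-\ell_i$, where
$$
\ell_0=x+y+z,\quad \ell_1=x-y-z,\quad \ell_2=-x+y-z,\quad \ell_3=-x-y+z.
$$
Then $v_i$ is proportional to $1+\ell_i$, with a factor independent of $i$. The points $P_i$ and $P_i'$ are the eight points $(\pm1,\pm1,\pm1)$, so they exhaust the base set. Equations \eqref{eq: Cremona} state that
$$
(1-\ell_i)(1+\wt\ell_i)=1+\wt\ell_i-\ell_i-\ell_i\wt\ell_i
$$
does not depend on $i$. Summing with the signs $(+,+,-,-)$, $(+,-,+,-)$ and $(+,-,-,+)$, we arrive at
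$$
\wt x-x=y\wt z+\wt yz,\qquad \wt y-y=z\wt x+\wt zx,\qquad \wt z-z=x\wt y+\wt xy.
$$
By Lemma \ref{lemma skew}, $f=(yz,zx,xy)$.

Any two affine coordinate systems in which the base points are $(\pm1,\pm1,\pm1)$ differ by a signed permutation, and this changes $f$ at most by a sign. So $\Phi_f$ and $\Phi_{-f}=\Phi_f^{-1}$ are the only maps in question. \hfill$\square$

\section{Conclusions}

The trapezoid of \cite{PS} is forced in the plane, apart from a pair of Riccati equations, and its counterpart in space is the parallelepiped. In the situations of Theorems \ref{Th pencils} and \ref{Th net}, the affine geometry of the base set decides whether an invariant Kahan map of infinite order exists, and determines it up to inversion. Consequently, under the hypotheses of these theorems, no cubic map of infinite order from \cite{ASW} becomes a Kahan map for any choice of the plane at infinity, unless it is projectively conjugate to one of the maps of Proposition \ref{Prop models}.

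Our theorems do not cover pencils of conics with multiple base points, nor pairs of pencils of quadrics whose base curves meet but which do not span a net with eight distinct base points. System \eqref{eq: ZV} with $s=\pm2$ is an example of the latter kind. Whether such special positions carry new integrable Kahan maps remains open.

\end{document}
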